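\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Long gaps between practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer $n$ is practical if every smaller positive integer is a sum of distinct divisors of $n$. The practical numbers up to $X$ have average spacing of order $\log X$. We prove that for all large $X$, one of them lies at distance $\gg \log X\,(\log\log X)^2/\log\log\log X$ from every other practical number. In particular, gaps between practical numbers can exceed any multiple of the average. The same holds for integers with dense divisors. Gaps of the same length also occur among the $n$ for which $T^n-1$ has a divisor in $\Z[T]$ of every degree up to $n$.
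\end{abstract}

\maketitle

\section{Introduction}

Following Srinivasan \cite{Sri}, call $n$ \emph{practical} if every positive integer up to $n$ is a sum of distinct divisors of $n$. These numbers have many divisors, and yet they are distributed much like the primes. There are $\sim c_0X/\log X$ of them up to $X$, as conjectured by Margenstern \cite{Mar} and proved by Weingartner \cite{W1}. The analogues of the Goldbach and twin prime conjectures hold for them \cite{Mar,Mel}, as does the analogue of Legendre's conjecture \cite{HS}. For the primes, we have also known since the work of Westzynthius \cite{Wes} that gaps can be arbitrarily many times longer than the average. Is this true of the practical numbers? The counting function gives gaps of length $\gg\log X$ below $X$, and we have found no lower bound of larger order in the literature. The constructions of long prime gaps do not apply as they stand. They work by supplying integers with prime factors, and a supply of prime factors is just what an integer needs in order to be practical.

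In this paper we answer the question affirmatively, with a bound slightly larger than the best one known for the primes. The argument applies to a family of sets in which each prime factor is limited in terms of the smaller ones. We write $n_{<p}$ for the largest divisor of $n$ whose prime factors are all less than $p$, and $\log_k$ for the $k$-fold iterated logarithm.

\begin{definition}[Chain condition]\label{chain}
Given a function $\theta:\N\to[2,\infty)$, let $\cB_\theta$ be the set of positive integers $n$ such that
\begin{equation}\label{Bdef}
p\le\theta(n_{<p})\quad\text{for every prime }p\mid n.
\end{equation}
\begin{itemize}
\item (Non-degeneracy) The function $\theta$ is \emph{non-degenerate} if $\theta(m)\ge m$ for all $m$.
\item ($A$-boundedness) For $A\ge2$, the function $\theta$ is \emph{$A$-bounded} if
\begin{equation}\label{Abound}
\theta(m)\le Am(\log em)^A\quad\text{for all }m.
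\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[Main theorem]\label{main}
Let $\theta$ be $A$-bounded. There is a constant $c>0$, depending only on $A$, with the following property. If $X$ is sufficiently large and
\[
Y:=c\,\frac{\log X\,(\log_2X)^2}{\log_3X},
\]
then there is an integer $n\in(Y,X]$ such that $n+h\notin\cB_\theta$ whenever $0<|h|\le Y$. If $\theta$ is non-degenerate, then one can also arrange that $n\in\cB_\theta$.
\end{theorem}

\begin{remark}
For $A$-bounded $\theta$ one has
\begin{equation}\label{count}
|\cB_\theta\cap[1,X]|\ll_A\frac{X}{\log X}\qquad(X\ge2).
\end{equation}
Saias \cite{Sai} proved this in the cases of Examples \ref{ex1} and \ref{ex2} below. Pomerance and Weingartner \cite[Proposition 1]{PW} proved it for every $\theta$ satisfying $\theta(m)\ll m\exp\big(\log m/(\log_2m\,(\log_3m)^3)\big)$ for large $m$. The estimate \eqref{count} gives the ``trivial'' bound $\gg\log X$ for the longest gap. It is the only result about $\cB_\theta$ used in the proof of Theorem \ref{main}.
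\end{remark}

We give three applications.

\begin{example}[Practical numbers]\label{ex1}
Stewart \cite{Ste} and Sierpi\'nski \cite{Sie} showed that the practical numbers form the set $\cB_\theta$ with $\theta(m)=\sigma(m)+1$, where $\sigma$ is the sum of divisors. This function is non-degenerate, and it is $2$-bounded because $\sigma(m)\le m\log em$.

\begin{cor}\label{practical}
Let $s_1<s_2<\cdots$ be the practical numbers. For all large $X$,
\[
\max_{1<s_k\le X}\ \min(s_k-s_{k-1},\,s_{k+1}-s_k)\gg\frac{\log X\,(\log_2X)^2}{\log_3X}.
\]
In particular, $\limsup_{k\to\infty}(s_{k+1}-s_k)/\log s_k=\infty$.
\end{cor}

For comparison, the longest gaps known between primes up to $X$ have length
\[
\gg\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\]
This recent result of OpenAI \cite{OAI} improved the bound of Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. In the other direction, Weingartner \cite{W2} showed that $s_{k+1}-s_k\ll s_k^{0.4872}$. A random model suggests that the longest gap is roughly $\log^2X$, and we do not come close to determining its true order.
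\end{example}

\begin{example}[Integers with dense divisors]\label{ex2}
Fix $D\ge2$. An integer is \emph{$D$-dense} if no ratio of two of its consecutive divisors exceeds $D$. By a result of Tenenbaum \cite{Ten}, these integers form the set $\cB_\theta$ with $\theta(m)=Dm$. Hence Corollary \ref{practical} holds for them as well, with an implied constant depending on $D$.

More generally, if $\theta$ is non-degenerate and \eqref{Bdef} fails at $p$, then $n_{<p}$ and $p$ are consecutive divisors of $n$. Taking equality in \eqref{Abound}, we obtain the following.

\begin{cor}
Fix $A\ge2$. For large $X$ there are $\gg_A\log X\,(\log_2X)^2/\log_3X$ consecutive integers in $[1,X]$, each of which has consecutive divisors $d<d'$ with $d'>Ad(\log ed)^A$.
\end{cor}
\end{example}

\begin{example}[Divisors of $T^n-1$]
An integer $n$ is \emph{$\varphi$-practical} if $T^n-1$ has a divisor in $\Z[T]$ of each degree up to $n$; see Thompson \cite{Tho}. Let $p\mid n$ and $m=n_{<p}$. The cyclotomic factors indexed by divisors of $m$ have total degree $m$, and every other cyclotomic factor has degree at least $p-1$. A divisor of degree $m+1$ can therefore exist only if $p\le m+2$. So the $\varphi$-practical numbers lie in $\cB_\theta$ with $\theta(m)=m+2$.

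\begin{cor}
For large $X$ there are $\gg\log X\,(\log_2X)^2/\log_3X$ consecutive integers in $[1,X]$, none of which is $\varphi$-practical.
\end{cor}
\end{example}

\subsection{Comparison with the methods for primes}

To keep an integer out of $\cB_\theta$, one must show that it has \emph{no} prime factor in some range, and the range depends on the smaller prime factors. A classical sieve which removes the primes in $(u,u^2]$ from $k$ linear forms needs an interval whose length is a power of $u^k$. With $u$ at least of order $\log X$, this permits only $O(\log X/\log_2X)$ forms. We do better by letting each form fail \eqref{Bdef} at a place of its own, anywhere among $\asymp\log_2X$ such ranges.

The idea of spreading the cost over many ranges is taken from \cite{OAI}, which is the closest earlier work; see also the detailed adaptation by Radomskii \cite{Rad}. There, $\gg\log X$ linear forms are made composite simultaneously. The weight is the square of a product of divisor sums, one for each form, truncated in the manner of the Maynard--Tao sieve \cite{May}. Each divisor sum has coefficients proportional to $1/\log d$ for $d>1$, and vanishes when its form has no prime factor in the sieving range.

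Two features of our problem call for a different construction. First, condition \eqref{Bdef} is not multiplicative, and we have no convenient divisor sum that detects it. We instead build the weight from a stopping time, and never compute its coefficients. A general transference lemma (Lemma \ref{transfer}) reduces matters to bounding an \emph{energy}, of the kind that appears in the Efron--Stein inequality \cite{ES}.

Second, our forms can outnumber the residue classes modulo the smallest primes on which the weight depends, so they cannot be treated as independent. For these primes we choose the residues uniformly, and we normalize the weight on the larger primes separately for each outcome. A uniform stage followed by a weighted stage, conditioned on the first, is also the scheme of \cite{FGKMT} and \cite{FKMPT}. The dependence that remains is controlled by monotonicity.

\subsection{Notation}

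We fix $A\ge2$. Since $\cB_\theta$ grows with $\theta$, for the first assertion of Theorem \ref{main} we may take
\[
\theta(m)=Am(\log em)^A,
\]
and we write $\cB=\cB_\theta$. Implied constants may depend on $A$ and on nothing else. The parameter $x$ is large in terms of $A$, and $o(1)$ refers to $x\to\infty$. The letters $p,q$ denote primes, $\omega(m)$ is the number of distinct prime factors of $m$, and $u_+=\max(u,0)$. Random variables are set in boldface.

For a function $f$ on a finite set, $\langle f\rangle$ is its mean value and $\|f\|=\langle|f|^2\rangle^{1/2}$. Functions on $\Z/P\Z$ are also regarded as periodic functions on $\Z$. When $P$ is squarefree we identify $\Z/P\Z$ with $\prod_{p\mid P}\Z/p\Z$, and write $E_p$ for the operator which averages over the coordinate $p$. The \emph{energy} of $F:\Z/P\Z\to\mathbb R$ is
\[
\cE(F):=\sum_{p\mid P}\|F-E_pF\|^2\log p.
\]
As $E_p$ is an orthogonal projection,
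\begin{equation}\label{proj}
\|F-E_pF\|\le\|F-F'\|\quad\text{if $F'$ does not depend on the coordinate $p$.}
\end{equation}
A function $f$ of sets is \emph{increasing} if $R\subset R'$ implies $f(R)\le f(R')$.

\section{Outline}\label{outline}

Here we describe the construction and make a first reduction. Put
\begin{equation}\label{params}
y:=\left\lfloor\frac{x\log^2x}{\log_2x}\right\rfloor,\qquad w:=\theta(y),\qquad V:=x^{1/25},\qquad z:=e^V.
\end{equation}
Then $4y\le w\le x(\log x)^{A+3}$. Let $\cP_1$ be the set of primes in $(x,w]$, which we call \emph{medium}, and let $\cP_2$ be the set of primes in $(w,z]$, which we call \emph{large}. Denote their products by $P_1$ and $P_2$, and put $P=P_1P_2$. By Mertens' theorem,
\begin{equation}\label{medium}
\sum_{p\in\cP_1}\frac1p\ll\frac{\log_2x}{\log x}.
\end{equation}

Let $Q_0$ be the product, over $p\le x$, of the least power of $p$ exceeding $y$. The prime number theorem gives $e^{x/2}\le Q_0\le(xy)^{\pi(x)}\le e^{3x}$. Let $Q$ be any positive multiple of $Q_0$ with no prime factor above $x$. We shall find $C=C(A)\ge1$ such that every interval $I$ of at least $e^{Cx}$ positive integers contains some $t$ with
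\begin{equation}\label{first}
Qt+h\notin\cB\qquad(0<|h|\le y).
\end{equation}

This implies Theorem \ref{main}. Indeed, take $x=(\log X)/(2C+4)$, so that $y\ge Y$ if $c$ is small. Let $2^k$ be the least power of two which is at least $e^{Cx}$, and use $Q=2^kQ_0$ and $I=\{1,\dots,2^k\}$. The resulting integer $n=Qt$ satisfies $y<n\le4e^{(2C+3)x}\le X$. Each odd prime factor $p$ of $n$ satisfies $p\le\max(x,t)\le2^k\le n_{<p}$. Hence $n$ obeys \eqref{Bdef} for every non-degenerate function.

\begin{remark}
Taking $Q=Q_0$ and moving $I$, we see that a gap of the order given in Theorem \ref{main} occurs inside \emph{every} interval of length $X$ in the positive integers.
\end{remark}

\subsection{The three stages}

The integers $Qt+h$ are excluded from $\cB$ as follows.
\begin{enumerate}
\item (Congruence stage) The choice of $Q$ forces $Qt+h$ and $h$ to have the same factorization into primes up to $x$. This leaves $O(y/\log x)$ values of $h$.
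\item (Uniform stage) The residue of $t$ modulo $P_1$ is chosen uniformly. To lie in $\cB$, the integer $Qt+h$ needs a medium prime factor. By \eqref{medium}, this leaves $O(x)$ values of $h$ on average.
\item (Weighted stage) The residue of $t$ modulo $P_2$ is chosen with a weight which depends on the outcome of Stage (2). The weight vanishes unless each remaining $Qt+h$ runs short of prime factors before $z$.
\end{enumerate}
Stages (2) and (3) produce a probability density $F^2$ on $\Z/P\Z$. The modulus $P$ is far larger than $e^{Cx}$. However, the density can be moved to an interval of length $e^{O(x)}$, provided that $\cE(F)\ll x$.

Stage (1) is simple. Put
\[
S:=\{h\in\Z:\ 0<|h|\le y,\ |h|\in\cB\}.
\]
By \eqref{count}, \eqref{params} and \eqref{medium},
\begin{equation}\label{Ssize}
|S|\ll\frac y{\log x},\qquad |S|\sum_{p\in\cP_1}\frac1p\ll x.
\end{equation}

\begin{lemma}\label{stage1}
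Suppose that $t\ge1$, $0<|h|\le y$ and $n=Qt+h\in\cB$. Then the largest divisor of $n$ composed of primes up to $x$ is $|h|$. Moreover, $h\in S$ and $n$ has a medium prime factor.
\end{lemma}

\begin{proof}
Each $p\le x$ divides $Q$ to a higher power than it divides $h$. Hence $n$ and $h$ have the same largest divisor $m$ composed of such primes. As $n>y\ge m$, there is a least prime factor $p>x$ of $n$, and \eqref{Bdef} gives $p\le\theta(m)\le w$. If $m\ne|h|$, then $m\le y/x\le\log^2x$ and so $\theta(m)<x$, which is impossible. Thus $m=|h|$, and the conditions \eqref{Bdef} for $|h|$ are among those for $n$.
\end{proof}

\subsection{The weighted stage in detail}

Set
\[
b:=(A+2)\log w,\qquad J:=\lceil\log x\rceil.
\]
For $R\subset\cP_2$, real $s\ge0$ and an integer $j\ge0$, define
\[
\Lambda_R(s):=\sum_{q\in R,\ \log q\le s}\log q,\qquad
\tau_j(R):=\min\{s\ge0:\ jb+\Lambda_R(s)\le s\}.
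\]
Think of an integer with $j$ medium prime factors, whose large prime factors form the set $R$. Then $\tau_j(R)$ bounds, on a logarithmic scale, how far its prime factors can continue while obeying \eqref{Bdef}. The term $jb$ allows both for the prime factors up to $w$ and for the ratio $\theta(m)/m$.

\begin{lemma}\label{tau}
The minimum defining $\tau_j(R)$ exists, and the following hold.
\begin{itemize}
\item[(a)] We have $\tau_0(R)=0$ and $\tau_j(R)=jb+\Lambda_R(\tau_j(R))$.
\item[(b)] The quantity $\tau_j(R)$ is increasing in $j$ and in $R$.
\item[(c)] If $\tau_j(R)<s$, and $R'$ contains the same primes below $e^s$ as $R$, then $\tau_j(R')=\tau_j(R)$.
\item[(d)] If $\tau_j(R)\ge V$, then $\tau_j(R')\ge V$ for some $R'\subset R$ with $\prod_{q\in R'}q\le z^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $jb+\Lambda_R(s)-s$ is right-continuous, equals $jb$ at $s=0$, tends to $-\infty$, and has only upward jumps. This gives the existence of the minimum and (a). Parts (b) and (c) follow from the definition.

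In (d), take $R'=R$ if the product of the elements of $R$ is at most $z$. Otherwise let $R'$ be the shortest initial segment of $R$ whose product exceeds $z$; this product is at most $z^2$. For each $s<V$, either $\Lambda_{R'}(s)=\Lambda_R(s)$ or $\Lambda_{R'}(s)>V$. In both cases $jb+\Lambda_{R'}(s)>s$.
\end{proof}

Write $t\in\Z/P\Z$ as $(t_1,t_2)$ with $t_i\in\Z/P_i\Z$. For $h\in S$ put
\[
j_h(t_1):=\min\big(J,\ \#\{p\in\cP_1:\ p\mid Qt_1+h\}\big),\qquad
R_h(t_2):=\{q\in\cP_2:\ q\mid Qt_2+h\},
\]
and let $\vec\jmath(t_1)=(j_h(t_1))_{h\in S}$. We use the cutoff
\begin{equation}\label{gdef}
g(s):=\Big(1-\frac{\log(1+s/b)}{B}\Big)_+,\qquad B:=\log(1+V/b).
\end{equation}
It decreases from $g(0)=1$, and it vanishes exactly when $s\ge V$. Note that $b\asymp B\asymp\log x$.

For any vector $\vec\jmath=(j_h)\in\{0,\dots,J\}^S$, define functions on $\Z/P_2\Z$ by
\[
\Phi_{\vec\jmath}(t_2):=\prod_{h\in S}g\big(\tau_{j_h}(R_h(t_2))\big),\qquad
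\Psi_{\vec\jmath}:=\frac{\Phi_{\vec\jmath}}{\|\Phi_{\vec\jmath}\|}.
\]
The denominator is positive, because every $R_h(0)$ is empty and $Jb<V$. Our weight is the square of
\begin{equation}\label{Fdef}
F(t_1,t_2):=\Psi_{\vec\jmath(t_1)}(t_2).
\end{equation}

Here is the heuristic behind this choice. A form with $j_h=1$ has $\tau_1(R_h)\ge s$ with probability about $b/s$. When this happens, the primes with $\log q\asymp s$ alter its factor in $\Phi_{\vec\jmath}$ by about $1/B$. These primes therefore contribute about $s\cdot(b/s)\cdot B^{-2}$ to the energy. There are $\asymp B$ dyadic ranges of $s$, so each form left after Stage (2) costs $b/B\asymp1$, and the total should be $O(x)$.

The rest of the paper makes this precise. In Section \ref{sec3} we deduce \eqref{first} from three properties of $F$, collected in Theorem \ref{second}. In Section \ref{sec4} we reduce these to Theorem \ref{third}, which concerns a single random set of primes and is proved in Section \ref{sec5}. The transference lemma is proved in the appendix.

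\section{Sieving with a weight of small energy}\label{sec3}

\begin{theorem}[Second reduction]\label{second}
The function $F$ in \eqref{Fdef} has $\|F\|=1$ and the following properties.
\begin{itemize}
\item[(i)] If $\tau_{j_h(t_1)}(R_h(t_2))\ge V$ for some $h\in S$, then $F(t_1,t_2)=0$.
\item[(ii)] For each $d\mid P$, the mean of $F^2$ over any residue class modulo $d$ is at most $2^{\omega(d)}$.
\item[(iii)] One has $\cE(F)\ll x$.
\end{itemize}
\end{theorem}

The next lemma takes us from $\Z/P\Z$ to a short interval. It places no restriction on the size of $P$.

\begin{lemma}[Transference lemma]\label{transfer}
Let $P$ be squarefree, let $U\ge1$, and let $F:\Z/P\Z\to\mathbb R$ satisfy $\|F\|=1$ and $\cE(F)\le U$. Suppose that for each $d\mid P$, the mean of $F^2$ over any residue class modulo $d$ is at most $2^{\omega(d)}$. Let $I$ be a finite interval of at least $e^{20U}$ integers. Then there is a random element $\bt$ of $I$ such that
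\begin{equation}\label{tr1}
\PR(\bt\equiv a\bmod m)\ll\frac{18^{\omega(m)}}m
\end{equation}
for all $m\le e^U$ and all $a$. If in addition $F$ vanishes on the class $a\bmod m$, then
\begin{equation}\label{tr2}
\PR(\bt\equiv a\bmod m)\ll\frac{18^{\omega(m)}}m\Big(\frac{\log m}U\Big)^2.
\end{equation}
The implied constants are absolute.
\end{lemma}

A class on which $F$ vanishes may thus acquire positive probability. However, the moduli we need have $\log m\ll x^{1/25}$, so the saving in \eqref{tr2} is enough for a union bound.

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{second}]
Choose $C_1=C_1(A)\ge1$ with $\cE(F)\le C_1x$. Apply Lemma \ref{transfer} with $U=C_1x$, and put $C=20C_1$. We call an integer $t$ \emph{bad} if one of the following holds for some $h\in S$:
\begin{itemize}
\item[(A)] $p^2\mid Qt+h$ for some prime $p\in(x,z]$;
\item[(B)] $Qt+h$ is divisible by $J+1$ distinct medium primes;
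\item[(C)] $\tau_{j_h(t_1)}(R_h(t_2))\ge V$.
\end{itemize}
We first show that $\bt$ is bad with probability $o(1)$. Since $(Q,P)=1$, each condition $m\mid Qt+h$ with $m\mid P^2$ defines one residue class modulo $m$. Also $w^{J+1}\le z$ and $z^3\le e^U$, so the lemma covers all the moduli below.

By \eqref{tr1} and \eqref{Ssize}, the probability of (A) is
\[
\ll|S|\sum_{p>x}\frac1{p^2}\ll\frac{y}{x\log^2x}\le\frac1{\log_2x}.
\]
By \eqref{tr1} and \eqref{medium}, the probability of (B) is
\[
\ll\frac{|S|}{(J+1)!}\Big(\sum_{p\in\cP_1}\frac{18}p\Big)^{J+1}\ll\frac y{(J+1)!}=o(1).
\]
Suppose that (C) holds for $t$ and $h$. Take $R'\subset R_h(t_2)$ as in Lemma \ref{tau}(d). Let $d$ be the product of the primes in $R'$ and of $j_h(t_1)$ distinct medium primes dividing $Qt+h$. Then $d\mid P$, $d\mid Qt+h$ and $d\le z^3$. By Lemma \ref{tau}(b), condition (C) holds throughout the class $t\bmod d$. Hence $F$ vanishes on this class, by Theorem \ref{second}(i). The class is determined by $h$ and $d$, so by \eqref{tr2} the probability of (C) is
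\[
\ll|S|\,\frac{V^2}{U^2}\prod_{p\mid P}\Big(1+\frac{18}p\Big)\ll\frac{yV^{20}}{x^2}\le\frac{\log^2x}{x^{1/5}}.
\]

It follows that some $t\in I$ is not bad. We claim that this $t$ satisfies \eqref{first}. Suppose instead that $n=Qt+h\in\cB$ with $0<|h|\le y$. By Lemma \ref{stage1} we have $h\in S$ and $j:=j_h(t_1)\ge1$. As (B) fails, $n$ has exactly $j$ distinct medium prime factors. Put $R=R_h(t_2)$ and $\tau=\tau_j(R)$. As (C) fails, we have $\log w<b\le\tau<V$.

Let $m$ be the largest divisor of $n$ composed of primes up to $e^\tau$. By Lemma \ref{stage1}, the failure of (A), and Lemma \ref{tau}(a),
\[
m\le|h|\,w^je^{\Lambda_R(\tau)}\le w^{j+1}e^{\tau-jb}=w^{1-j(A+1)}e^\tau\le w^{-A}e^\tau.
\]
In particular $m<z<Q-y\le n$. So $n$ has a least prime factor $p>e^\tau$, and $n_{<p}=m$. Since $w>V^{25}$, condition \eqref{Bdef} gives
\[
p\le\theta(m)\le A(1+V)^Am\le w^Am\le e^\tau.
\]
This contradiction proves \eqref{first}, and with it Theorem \ref{main}.
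\end{proof}

\section{The energy of $F$}\label{sec4}

We now compare the sets $R_h$ with an independent model. Let $\bR$ be the random subset of $\cP_2$ which contains each $q$ independently with probability
\[
\pi_q:=\frac1{q-2y}\le\frac2q.
\]
For $R\subset\cP_2$ and $j\ge0$ define
\[
H_j(R):=\sum_{q\in R}\big(g(\log q)-g(\tau_j(R))\big)_+^2\log q.
\]
By Lemma \ref{tau}, the function $H_j$ is increasing, and $H_0=0$.

\begin{theorem}[Third reduction]\label{third}
For $1\le j\le J$ one has
\begin{itemize}
\item[(i)] $\displaystyle\E\big(1-g(\tau_j(\bR))\big)\ll\frac{\log2j}{\log x}$;
\item[(ii)] $\E H_j(\bR)\ll j$.
\end{itemize}
\end{theorem}

The model is relevant because $\Phi_{\vec\jmath}$ can only decrease when a prime is added to one of the sets $R_h$.

\begin{lemma}\label{dom}
Let $\vec\jmath\in\{0,\dots,J\}^S$, and let $\bt_2$ be drawn from $\Z/P_2\Z$ with probability proportional to $\Phi_{\vec\jmath}^2$.
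\begin{itemize}
\item[(a)] For $d\mid P_2$ and any $a$, we have $\PR(\bt_2\equiv a\bmod d)\le\prod_{q\mid d}\pi_q$.
\item[(b)] For $h\in S$ and any increasing $f$, we have $\E f(R_h(\bt_2))\le\E f(\bR)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $q\in\cP_2$, and condition on the residues of $\bt_2$ modulo all the other large primes. For at least $q-|S|\ge q-2y$ residues modulo $q$, the prime $q$ belongs to none of the sets $R_h$. These residues all give the same value of $\Phi_{\vec\jmath}$, and no residue gives a larger one. Hence every residue modulo $q$ has conditional probability at most $\pi_q$. By averaging, this remains true if we condition on only some of the other coordinates.

Now reveal the coordinates of $\bt_2$ one at a time. Part (a) follows at once. Also, each $q$ enters $R_h(\bt_2)$ with conditional probability at most $\pi_q$. We can therefore couple $\bt_2$ and $\bR$ so that $R_h(\bt_2)\subset\bR$, which gives (b).
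\end{proof}

\begin{proof}[Deduction of Theorem \ref{second} from Theorem \ref{third}]
Part (i) is immediate from the definition of $F$. Each $\Psi_{\vec\jmath}$ has norm $1$, so $\|F\|=1$, and $t_1$ is uniformly distributed under the density $F^2$. By Lemma \ref{dom}(a), this density gives mass at most $2^{\omega(d)}/d$ to any class modulo $d\mid P$. This is part (ii).

For part (iii), let $\Phi_{\vec\jmath,h}$ be the product $\Phi_{\vec\jmath}$ with the factor indexed by $h$ omitted. Omitting this factor is the same as setting $j_h=0$, so Lemma \ref{dom}(b) gives
\[
\big\langle\Phi_{\vec\jmath,h}^2\,f(R_h)\big\rangle\le\|\Phi_{\vec\jmath,h}\|^2\,\E f(\bR)
\]
for increasing $f$. Take first $f(R)=1-g(\tau_{j_h}(R))^2$. Since $j_h\le J$, Theorem \ref{third}(i) shows that $\E f(\bR)\le1/2$. Hence $\|\Phi_{\vec\jmath,h}\|^2\le2\|\Phi_{\vec\jmath}\|^2$. Consequently, for every non-negative increasing $f$,
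\begin{equation}\label{key}
\big\langle\Phi_{\vec\jmath,h}^2\,f(R_h)\big\rangle\le2\|\Phi_{\vec\jmath}\|^2\,\E f(\bR).
\end{equation}
We treat the large and the medium primes separately.

\emph{Large primes.} Fix $\vec\jmath$. For $q\in\cP_2$, let $\Phi^{(q)}$ be defined like $\Phi_{\vec\jmath}$, but with $q$ deleted from every $R_h$. It does not depend on the coordinate $q$. Since $q>2y$, at any point $t_2$ the prime $q$ lies in at most one of the sets $R_h$. If it lies in none, then $\Phi^{(q)}=\Phi_{\vec\jmath}$ at that point. If $q\in R_h$, then
\[
\Phi^{(q)}-\Phi_{\vec\jmath}=\Phi_{\vec\jmath,h}\cdot\Big(g\big(\tau_{j_h}(R_h\setminus\{q\})\big)-g\big(\tau_{j_h}(R_h)\big)\Big).
\]
When $\tau_{j_h}(R_h\setminus\{q\})<\log q$, the last factor is zero by Lemma \ref{tau}(c). Otherwise it lies between $0$ and $g(\log q)-g(\tau_{j_h}(R_h))$. Thus, pointwise,
\[
\sum_{q\in\cP_2}\big(\Phi^{(q)}-\Phi_{\vec\jmath}\big)^2\log q\le\sum_{h\in S}\Phi_{\vec\jmath,h}^2\,H_{j_h}(R_h).
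\]
Take mean values and divide by $\|\Phi_{\vec\jmath}\|^2$. By \eqref{proj}, \eqref{key} and Theorem \ref{third}(ii), we obtain $\cE(\Psi_{\vec\jmath})\ll\sum_hj_h$. Now put $\vec\jmath=\vec\jmath(t_1)$ and average over $t_1$. Using \eqref{Ssize}, we find that
\begin{equation}\label{E2}
\sum_{q\in\cP_2}\|F-E_qF\|^2\log q\ll|S|\sum_{p\in\cP_1}\frac1p\ll x.
\end{equation}

\emph{Medium primes.} Suppose that $\vec\imath,\vec\jmath\in\{0,\dots,J\}^S$ satisfy $i_h\le j_h$ for all $h$. Each factor of $\Phi_{\vec\jmath}$ is then at most the corresponding factor of $\Phi_{\vec\imath}$. Changing the factors one at a time, we get
\[
(\Phi_{\vec\imath}-\Phi_{\vec\jmath})^2\le\Phi_{\vec\imath}^2-\Phi_{\vec\jmath}^2
\le\sum_{h:\ i_h\ne j_h}\Phi_{\vec\imath,h}^2\,\Big(1-g\big(\tau_{j_h}(R_h)\big)^2\Big).
\]
The triangle inequality gives $\|\Psi_{\vec\imath}-\Psi_{\vec\jmath}\|\le2\|\Phi_{\vec\imath}-\Phi_{\vec\jmath}\|/\|\Phi_{\vec\imath}\|$. Applying \eqref{key} to the vector $\vec\imath$, and then Theorem \ref{third}(i), we conclude that
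\begin{equation}\label{close}
\|\Psi_{\vec\imath}-\Psi_{\vec\jmath}\|^2\ll\frac1{\log x}\sum_{h:\ i_h\ne j_h}j_h.
\end{equation}

Fix $p\in\cP_1$, and define $\vec\imath(t_1)$ like $\vec\jmath(t_1)$, but without counting the prime $p$. Then $\Psi_{\vec\imath(t_1)}(t_2)$ does not depend on the coordinate $p$. Also $i_h(t_1)\le j_h(t_1)$, with equality unless $p\mid Qt_1+h$. By \eqref{proj}, \eqref{close} and \eqref{medium},
\[
\|F-E_pF\|^2\ll\frac1{\log x}\sum_{h\in S}\frac1p\Big(1+\sum_{p'\in\cP_1}\frac1{p'}\Big)\ll\frac{|S|}{p\log x}.
\]
Since $\log p\ll\log x$, another use of \eqref{Ssize} gives
\[
\sum_{p\in\cP_1}\|F-E_pF\|^2\log p\ll x.
\]
Together with \eqref{E2}, this proves part (iii).
\end{proof}

\section{Computing survival probabilities}\label{sec5}

Both parts of Theorem \ref{third} follow from a tail bound for $\tau_j$. It is a counterpart, in the independent model, of the estimates in \cite{Sai,PW}. We need it to remain valid when one prime is forced into the set, so we give a direct proof. The tools are the argument behind Wald's identity and Harris's inequality \cite{Har}. The latter states that two increasing events, determined by independent Bernoulli variables, are non-negatively correlated.

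\begin{lemma}\label{tail}
Let $\bR'$ be either $\bR$, or $\bR\cup\{q_0\}$ for a fixed $q_0\in\cP_2$. For $j\ge1$ and $0<v\le V$ we have, uniformly in $q_0$,
\[
\PR\big(\tau_j(\bR')\ge v\big)\ll\frac{jb}v.
\]
\end{lemma}

\begin{proof}
We may assume that $v\ge b$. Put
\[
\bm\tau:=\tau_j(\bR'),\qquad\bm\sigma:=\min(\bm\tau,v),\qquad
\mathbf Z:=jb+\Lambda_{\bR'}(\bm\sigma)-\bm\sigma.
\]
The definition of $\tau_j$ and Lemma \ref{tau}(a) show that $\mathbf Z\ge0$. We estimate $\E\mathbf Z$ from above and from below.

By Lemma \ref{tau}(c), the event $\bm\sigma\ge\log q$ is determined by the elements of $\bR'$ less than $q$. It is therefore independent of the event $q\in\bR'$. Hence
\[
\E\Lambda_{\bR'}(\bm\sigma)=\sum_{q\in\cP_2}\PR(q\in\bR')\,\PR(\bm\sigma\ge\log q)\log q
\le\Delta+\E\sum_{q\in\cP_2,\ \log q\le\bm\sigma}\pi_q\log q,
\]
where $\Delta=0$ if $\bR'=\bR$, and $\Delta=\PR(\bm\tau\ge\log q_0)\log q_0$ otherwise. We have $\pi_q=1/q+O(y/q^2)$ and $\sum_{q>w}y(\log q)/q^2\ll y/w\le1$. By Mertens' theorem, the last sum in the display is thus at most $\bm\sigma+O(1)$. Therefore
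\begin{equation}\label{upper}
\E\mathbf Z\le jb+\Delta+O(1).
\end{equation}

Since $4\log w\le b\le v\le V$, all primes in $(e^{v/2},e^v]$ are large. The numbers $\pi_q$ for these primes are uniformly $o(1)$, and their sum is $\log2+o(1)$. By Poisson approximation, $\bR$ contains at least four of these primes with probability $\gg1$. This event is increasing in $\bR$, and so is the event $\bm\tau\ge v$. If both occur, then $\bm\sigma=v$ and $\Lambda_{\bR'}(v)\ge2v$, so that $\mathbf Z\ge v$. Harris's inequality now gives
\[
\E\mathbf Z\gg v\,\PR(\bm\tau\ge v).
\]
Comparing this with \eqref{upper} proves the lemma when $\bR'=\bR$. In the other case, Lemma \ref{tau}(c) shows that the events $\bm\tau\ge\log q_0$ and $\tau_j(\bR)\ge\log q_0$ coincide. The case already proved then gives $\Delta\ll jb$, and the lemma follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(i)]
By \eqref{gdef}, we have $-g'(v)=1/(B(b+v))$ for $0<v<V$. Lemma \ref{tail} therefore gives
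\begin{align*}
\E\big(1-g(\tau_j(\bR))\big)&=\frac1B\int_0^V\PR\big(\tau_j(\bR)\ge v\big)\frac{dv}{b+v}\\
&\ll\frac1B\Big(\int_0^{jb}\frac{dv}{b+v}+\int_{jb}^\infty\frac{jb}{v^2}\,dv\Big)=\frac{\log(1+j)+1}B.
\end{align*}
As $B\asymp\log x$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(ii)]
Let $0<s\le V$ and $\tau>0$. Since $-g'(v)\le1/(Bv)$ on $(0,V)$,
\[
\big(g(s)-g(\tau)\big)_+^2\le\frac1{B^2}\Big(\log\frac{\min(\tau,V)}s\Big)_+^2
=\frac2{B^2}\int_s^V1_{\tau\ge v}\,\log\frac vs\ \frac{dv}v.
\]
Take $s=\log q$ with $q\in\cP_2$, and apply Lemma \ref{tail} with $q_0=q$. This gives
\[
\E\Big(g(\log q)-g\big(\tau_j(\bR\cup\{q\})\big)\Big)_+^2
\ll\frac{jb}{B^2}\int_s^\infty\log\frac vs\ \frac{dv}{v^2}=\frac{jb}{B^2\log q}.
\]
Conditionally on $q\in\bR$, the set $\bR$ has the distribution of $\bR\cup\{q\}$. Multiplying by $\pi_q\log q$ and summing over $q$, we obtain
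\[
\E H_j(\bR)\ll\frac{jb}{B^2}\sum_{q\in\cP_2}\pi_q\ll\frac{jb\log V}{B^2}\ll j.\qedhere
\]
\end{proof}

\appendix

\section{Proof of the transference lemma}

We keep the notation of Lemma \ref{transfer}. For a rational number $\alpha$ modulo $1$, let $D(\alpha)$ be its denominator in lowest terms. Expand
\[
F(t)=\sum_{\alpha:\ D(\alpha)\mid P}\widehat F(\alpha)e^{2\pi i\alpha t}.
\]
The operator $E_p$ removes exactly the terms with $p\mid D(\alpha)$. By Parseval's identity,
\[
\sum_\alpha|\widehat F(\alpha)|^2=1,\qquad\sum_\alpha|\widehat F(\alpha)|^2\log D(\alpha)=\cE(F)\le U.
\]
Let $\psi(s)=(1-s/(4U))_+$, and define the real-valued function
\[
G(t):=\sum_\alpha\psi(\log D(\alpha))\,\widehat F(\alpha)e^{2\pi i\alpha t}.
\]
Since $\psi(s)^2\ge1-s/(2U)$ for $s\ge0$, we have $\|G\|^2\ge1/2$. We shall draw $\bt$ from $I$ with probability proportional to $G^2$.

Fix a class $a\bmod m$ with $m\le e^U$, and put $d=(m,P)$. Identify $\Z/P\Z$ with $\Z/d\Z\times\Z/(P/d)\Z$, and write $G(a,\cdot)$ for the function obtained by fixing the first coordinate. As $m$ is coprime to $P/d$, the mean of $G(t)^21_{t\equiv a\bmod m}$ over a full period is $\|G(a,\cdot)\|^2/m$.

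We first compare this with the mean over $I$. The frequencies of $G$ have denominators less than $e^{4U}$, so there are at most $e^{8U}$ of them. By Cauchy--Schwarz, the absolute values of their coefficients add up to at most $e^{4U}$. It follows that $G(t)^21_{t\equiv a\bmod m}$ is a linear combination of exponentials $e^{2\pi i\beta t}$ with $D(\beta)\le e^{9U}$, whose coefficients have absolute sum at most $e^{8U}$. A non-constant exponential of this kind has a sum over $I$ of modulus at most $D(\beta)$. Since $|I|\ge e^{20U}$, we get
\begin{equation}\label{compare}
\Bigg|\frac1{|I|}\sum_{\substack{t\in I\\ t\equiv a\bmod m}}G(t)^2-\frac{\|G(a,\cdot)\|^2}m\Bigg|\le e^{-3U}\le\frac{e^{-2U}}m.
\end{equation}
The case $m=1$ shows that the mean of $G^2$ over $I$ is at least $1/4$. Thus $\bt$ is well defined, and
\begin{equation}\label{prob}
\PR(\bt\equiv a\bmod m)\le\frac4m\Big(\|G(a,\cdot)\|^2+e^{-2U}\Big).
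\end{equation}

It remains to bound $\|G(a,\cdot)\|$. For $r\mid d$ let
\[
F_r:=\prod_{p\mid r}(1-E_p)\prod_{p\mid d/r}E_p\,F.
\]
This is the part of the expansion of $F$ with $(D(\alpha),d)=r$, so $F=\sum_{r\mid d}F_r$. The function $F_r(a,\cdot)$ is a linear combination of the functions $F(a',\cdot)$, $a'\in\Z/d\Z$, with coefficients of absolute sum at most $2^{\omega(r)}$. By hypothesis, $\|F(a',\cdot)\|^2\le2^{\omega(d)}$ for every $a'$. Therefore
\begin{equation}\label{pieces}
\sum_{r\mid d}\|F_r(a,\cdot)\|\le3^{\omega(d)}2^{\omega(d)/2}=18^{\omega(d)/2}.
\end{equation}

For $s\ge0$, let $M_s$ be the operator on functions on $\Z/(P/d)\Z$ which multiplies the Fourier coefficient at $\beta$ by $\psi(s+\log D(\beta))$. In operator norm, $\|M_s\|\le1$ and $\|M_s-M_0\|\le s/(4U)$. The definition of $G$ reads
\[
G(a,\cdot)=\sum_{r\mid d}M_{\log r}F_r(a,\cdot).
\]
By \eqref{pieces} we have $\|G(a,\cdot)\|^2\le18^{\omega(m)}$, and \eqref{tr1} follows from \eqref{prob}.

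Finally, suppose that $F$ vanishes on the class $a\bmod m$. Then $m\ge2$, and $\sum_{r\mid d}F_r(a,\cdot)=F(a,\cdot)=0$. Hence
\[
G(a,\cdot)=\sum_{r\mid d}(M_{\log r}-M_0)F_r(a,\cdot),
\]
and \eqref{pieces} gives $\|G(a,\cdot)\|^2\le18^{\omega(m)}(\log m)^2/(4U)^2$. Also $e^{-2U}\le U^{-2}\ll(\log m)^2/U^2$. Inserting these bounds in \eqref{prob} yields \eqref{tr2}.\qed

\end{document}
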